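# A short proof of the Bedford–Cantat–Kim theorem on pseudo-automorphisms with no invariant foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedford, Cantat and Kim constructed pseudo-automorphisms of rational threefolds that have $\lambda_1=\lambda_2>1$ and preserve no foliation. We give an elementary, self-contained proof of their whole theorem. The main step shows that an invariant Zariski open set carries no non-zero regular vector field or $1$-form. It reduces to counting the zeros of a polynomial on a line.

## 1. Introduction

Fix an integer $\ell\ge 2$ and $a,c\in\mathbb C^*$ with $\ell a^2+(\ell+1)ac+\ell c^2=0$. Let $f=L\circ J$ be the birational map of $\mathbb P^3$ given by
$$J[x_0:x_1:x_2:x_3]=[x_0^{-1}:x_1^{-1}:x_2^{-1}:x_3^{-1}],$$
$$L[x_0:x_1:x_2:x_3]=[x_3:x_0+ax_3:x_1:x_2+cx_3].$$
A *pseudo-automorphism* is a birational self-map that is an isomorphism in codimension one. The dynamical degree $\lambda_p(f)$ is the exponential growth rate of $(f^n)^*$ on $H^{p,p}$.

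**Theorem** (Bedford–Cantat–Kim [1]). *The map $f$ lifts to a pseudo-automorphism of a threefold $X$ obtained from $\mathbb P^3$ by finitely many blow-ups of points. Moreover:*

1. *$\lambda_1(f)=\lambda_2(f)>1$.*
2. *$f$ preserves a hypersurface $\Gamma\subset X$ on which it induces a birational map that is not birationally conjugate to an automorphism.*
3. *No iterate $f^n$, $n\geq1$, is birationally conjugate to an automorphism of a manifold.*
4. *No iterate $f^n$, $n\ge1$, preserves a singular foliation of dimension $1$ or $2$. In particular, none preserves a non-trivial fibration.*

As in [1], the models in (2) and (3) are compact. We do not require them to be projective or Kähler.

**Previous work.** The theorem answers a question of Guedj [7] in the negative. Kaschner, Pérez and Roeder [8] gave non-invertible counterexamples in dimension two.

To our knowledge, the proof in [1] is the only one available. It constructs an algebraically stable model of the map induced by $f^4$ on an invariant plane, and determines the dynamical degree and the invariant curves of that map. Parts (2) and (3) then follow from results of Diller–Favre [6] and Bedford–Kim [2]. Part (4) relies on the Cantat–Favre classification of birational surface maps with an invariant foliation [5], with a separate argument for $\ell=2$. It also needs a study of foliations along orbits of indeterminacy curves and, in codimension one, a residue and Čech cohomology argument.

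**What is new.** Our proof of (4) uses no surface dynamics. It rests on two observations.

- The map $f$ is a monomial map of order four followed by a translation. Hence $f^4$ is tangent to the identity at infinity, and every periodic foliation is $f^4$-invariant (§5).
- Three of the blown-up points are collinear. This forces every regular vector field and $1$-form on $X\setminus\Gamma$ to vanish, whether or not it is invariant (§6).

A single short argument (§7) then excludes foliations of both dimensions, for all iterates and all $\ell\geq2$. It does not use integrability, so it excludes all invariant plane fields too. The proofs of (1) and (2) are also shorter: they need neither Salem or Pisot numbers nor a stable surface model. Only textbook facts are used without proof.

**Credit.** The threefold $X$, the divisor $\Gamma$ and the invariant volume form come from [1]. So do the ideas of using the Picard class of a foliation, of comparing a foliation with its image, of turning $d\omega$ into a vector field, and of excluding first integrals because $a/c$ is not a root of unity. Counting contracted curves, as in §4, is a known technique; compare [3, 4]. The deduction of (3) from (2) follows [2, Theorem 1.5] and Zariski's blow-up procedure [9, Lemma 2.45], and we include its proof.

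## 2. The threefold $X$

Put $\rho=a/c$. The hypothesis says that
$$\rho+\rho^{-1}=-1-1/\ell .$$
This number lies in $(-2,2)$ and is not an algebraic integer. Hence **$\rho$ is neither real nor a root of unity.**

Let $e_0,\dots,e_3$ be the coordinate points, let $\Sigma_i=\{x_i=0\}$, and let $E_i$ be the exceptional divisor over $e_i$. Strict transforms keep their names. On the blow-up of all four points, if $D$ is one of these eight divisors, let $D^\circ$ be the complement in $D$ of the other seven.

For $\{i,j,k,l\}=\{0,1,2,3\}$, the charts
$$(x_i/x_j,\;x_k/x_j,\;x_l/x_j)\qquad\text{and}\qquad(x_j/x_i,\;x_j/x_k,\;x_j/x_l)$$
identify neighbourhoods of $\Sigma_i^\circ$ and $E_i^\circ$ with $\mathbb C\times(\mathbb C^*)^2$, and $J$ exchanges them. So $J$ is a pseudo-automorphism of this blow-up, and it exchanges $\Sigma_i^\circ$ and $E_i^\circ$ by local isomorphisms.

The map $L$ sends $e_0,e_1,e_2,e_3$ to $e_1,e_2,e_3$ and $p_0=[1:a:0:c]$. Let $Y$ be the blow-up of $\mathbb P^3$ at $e_1,e_2,e_3$. Then
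$$f:\mathrm{Bl}_{e_0}Y\dashrightarrow \mathrm{Bl}_{p_0}Y \tag{2.1}$$
is an isomorphism in codimension one, and it sends $\Sigma_3$ to the exceptional divisor over $p_0$. With indices modulo $4$, set
$$\Gamma_0=\Sigma_2,\quad \Gamma_1=E_3,\quad\Gamma_2=\Sigma_0,\quad\Gamma_3=E_1,\qquad \Gamma=\Gamma_0+\Gamma_1+\Gamma_2+\Gamma_3 .$$
Since $L(\Sigma_3)=\Sigma_0$ and $L(\Sigma_1)=\Sigma_2$, we have $f(\Gamma_i)=\Gamma_{i+1}$. Since $J(\Gamma_i^\circ)$ misses $E_3$, the map $f:Y\dashrightarrow Y$ is a local isomorphism at every point of $\Gamma_i^\circ$.

The open set $Y\setminus\Gamma$ is a standard chart $\mathbb A^3$ of the blow-up at $e_2$, with coordinates
$$x=x_1/x_0,\qquad y=x_3/x_0,\qquad z=x_0/x_2 .$$
In this chart $\Sigma_3=\{y=0\}$ and
$$f(x,y,z)=(y+a,\; yz+c,\; x/y). \tag{2.2}$$
The last column of the following table is read off from (2.2).

| $i$ | orders of $x,y,z$ along $\Gamma_i$ | coordinates $(u,v)$ on $\Gamma_i^\circ\cong(\mathbb C^*)^2$ | $f:\Gamma_i\dashrightarrow\Gamma_{i+1}$ |
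|---|---|---|---|
| $0$ | $0,\ 0,\ -1$ | $(x,y)$ | $(v+a,\ u/v)$ |
| $1$ | $0,\ -1,\ 0$ | $(x,z)$ | $(u,\ uv)$ |
| $2$ | $-1,\ -1,\ 1$ | $(xz,yz)$ | $(v+c,\ u/v)$ |
| $3$ | $-1,\ 0,\ 0$ | $(y,z)$ | $(u+a,\ uv+c)$ |

Let $q_t=(ta,tc)\in\Gamma_0$, so that $q_1=p_0$ and $q_0=e_0$. For real $t\in(0,1]$ the table gives
$$q_t\mapsto(a+tc,\ \rho)\mapsto\big(a+tc,\ \rho(a+tc)\big)\mapsto\big(a(t-1-\tfrac1\ell),\ \rho^{-1}\big)\mapsto q_{t-1/\ell}.$$
As $\rho\notin\mathbb R$, the first four points have non-zero coordinates. Hence the points $p_j=f^j(p_0)$, $0\le j<4\ell$, are distinct, $p_j\in\Gamma_j^\circ$, and $p_{4\ell}=e_0$.

Let $X$ be the blow-up of $Y$ at $p_0,\dots,p_{4\ell}$, with exceptional divisors $P_0,\dots,P_{4\ell}$. It is obtained from the source of (2.1) by blowing up $p_0,\dots,p_{4\ell-1}$, where $f$ is a local isomorphism. It is obtained from the target by blowing up the images of these points. So $f$ is a pseudo-automorphism of $X$. It permutes the $\Gamma_i$ cyclically and acts by
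$$\Sigma_3\mapsto P_0\mapsto P_1\mapsto\dots\mapsto P_{4\ell}. \tag{2.3}$$

We write $U=X\setminus\Gamma$ and $F=f^4$. Then $f$ is also a pseudo-automorphism of $U$.

## 3. The Picard group and the proof of (1)

Since $\mathbb A^3$ has trivial Picard group and only constant units, $\operatorname{Pic}(X)$ is freely generated by the $\Gamma_i$ and the $P_j$. Its quotient $\operatorname{Pic}(U)$ is freely generated by the $P_j$.

For $j<4\ell$, the monomial $y$ is, near $p_j\in\Gamma_j^\circ$, a unit times a power of a local equation of $\Gamma_j$. At $p_{4\ell}=e_0$ it vanishes to order one. The table therefore gives, on $U$,
$$\operatorname{div}(y)=\Sigma_3+P_{4\ell}-\sum_{k=0}^{\ell-1}(P_{4k+1}+P_{4k+2}).$$
By (2.3), $P_j=(f^*)^{4\ell-j}P_{4\ell}$ and $\Sigma_3=(f^*)^{4\ell+1}P_{4\ell}$. So $f^*$ acts on $\operatorname{Pic}(U)$ by the companion matrix of
$$\psi(t)=t^{4\ell+1}+1-\sum_{k=0}^{\ell-1}\big(t^{4k+2}+t^{4k+3}\big).$$
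Its characteristic polynomial on $\operatorname{Pic}(X)$ is $(t^4-1)\psi(t)$. Note that
$$t^{4\ell+1}\psi(1/t)=\psi(t),\qquad \psi(1)=2-2\ell<0,\qquad \psi(\pm\sqrt{-1})=(\ell+1)(1\pm\sqrt{-1})\neq0. \tag{3.1}$$

As $f$ is a pseudo-automorphism, $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)=\operatorname{Pic}(X)\otimes\mathbb C$ for all $n\in\mathbb Z$. Thus $\lambda_1(f^{\pm1})$ is the spectral radius of $(f^*)^{\pm1}$. By (3.1), the roots of $\psi$ are stable under inversion, and one of them lies in $(1,\infty)$. Hence $\lambda_1(f)=\lambda_1(f^{-1})>1$.

Finally, $(f^n)^*$ on $H^{2,2}$ is adjoint to $(f^{-n})^*$ on $H^{1,1}$ under Poincaré duality, so $\lambda_2(f)=\lambda_1(f^{-1})$. This proves (1). ∎

## 4. Proofs of (2) and (3)

**Proof of (2).** Let $g=F|_{\Gamma_0}$. It suffices to show that no $g^k$, $k\ge1$, is bimeromorphically conjugate to an automorphism of a compact, possibly singular, surface.

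Put $s=a+c$. Composing the four maps in the table gives
$$g(u,v)=(u+s+au/v,\;\; v+s+cv/u).$$
Regard $g$ as a birational map of $\mathbb P^1\times\mathbb P^1$. In the coordinates $u$ and $w=1/v$,
$$g(u,w)=\Big(u+s+auw,\;\; \frac{uw}{u+c+suw}\Big).$$
Since $\rho\notin\mathbb R$, the points $r_n=(ns,0)$, $n\in\mathbb Z$, are distinct and $ns+c\ne0$. So $g$ is holomorphic at $r_n$, sends it to $r_{n+1}$, and has Jacobian $ns/(ns+c)$ there. Also, $g$ contracts $\{u=0\}$ to $r_1$.

For $j\geq0$, the map $g^j$ is therefore a local isomorphism at $r_{-j}$, and it maps some irreducible curve $C_j$ onto $\{u=0\}$. For $n>j$, the map $g^n$ contracts $C_j$ to $r_{n-j}$. These image points are distinct, so $g^n$ contracts at least $n$ curves.

Suppose that $g^k=\varphi^{-1}\sigma\varphi$, where $\sigma$ is an automorphism of a compact surface. We may normalize that surface. A curve contracted by $g^{kn}$ is either contracted by $\varphi$, or mapped by $\sigma^n\varphi$ onto one of the finitely many curves contracted by $\varphi^{-1}$. The number of such curves is bounded independently of $n$, a contradiction. ∎

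**Proof of (3).** Suppose that a bimeromorphic map $\varphi:X\dashrightarrow Z$ conjugates an iterate of $f$ to an automorphism $\sigma$ of a compact manifold $Z$. We may take the iterate to be $F^k$. Let $S\subset Z$ be the closure of the image of the general points of $\Gamma_0$. It is irreducible and $\sigma$-invariant, and $Z$ is smooth at its general point.

If $\dim S\le1$, replace $Z$ by its blow-up along $S$. The automorphism $\sigma$ lifts. The new $Z$ may be singular, but it is smooth at the general point of the new $S$, because the new $S$ maps onto the old one. The Jacobian of the blow-up map vanishes at that point. By the chain rule, the order of vanishing of the Jacobian of $\varphi$ along $\Gamma_0$ has strictly decreased.

This order is a non-negative integer, so after finitely many steps $\dim S=2$. Then $\varphi^{-1}$ is holomorphic at the general point of $S$. Thus $\varphi$ restricts to a bimeromorphic map $\Gamma_0\dashrightarrow S$ that conjugates $g^k$ to the automorphism $\sigma|_S$. We have just shown that this is impossible. ∎

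## 5. The map $F$ is tangent to the identity at infinity

Let $K=\mathbb C(x,y,z)$. For $h\in K^*$, let $\deg h$ be the total degree in $(x,y)$ of its numerator minus that of its denominator, with $z$ treated as a constant. Put $\deg 0=-\infty$.

The degree of a rational vector field or $1$-form is the largest degree of its three coefficients in the frame
$$(x\partial_x,\ y\partial_y,\ z\partial_z)\qquad\text{or}\qquad(dx/x,\ dy/y,\ dz/z).$$
Write $\theta\sim\theta'$ if $\deg(\theta-\theta')<\deg\theta$, that is, if $\theta$ and $\theta'$ have the same leading term.

**Lemma 1.**

(a) *$F^*\theta\sim\theta$ for every non-zero rational function, vector field or $1$-form $\theta$.*

(b) *Let $\theta\neq0$ be a rational vector field or $1$-form. If $(F^N)^*\theta\in K\theta$ for some $N\ge1$, then $F^*\theta\in K\theta$.*

*Proof.* (a) By (2.2), $f=T\circ M$, where
$$T(x,y,z)=(x+a,\ y+c,\ z),\qquad M(x,y,z)=(y,\ yz,\ x/y).$$
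The translation $T$ does not change leading terms. The map $M^*$ preserves the degree of each Laurent monomial and acts on the two frames by constant invertible matrices, so it preserves degrees. Hence $f^*\theta\sim M^*\theta$, and so $F^*\theta\sim(M^4)^*\theta$. Finally $M^4=\mathrm{id}$, because $M^*$ acts by $x\mapsto y\mapsto yz\mapsto xz\mapsto x$.

(b) Divide $\theta$ by a coefficient of largest degree, say the $j$-th. Then $\deg\theta=0$ and the $j$-th coefficient is $1$. Let $h$ be the $j$-th coefficient of $F^*\theta$. By (a), $h\sim1$. Write
$$F^*\theta=h(\theta+\delta),$$
so that the $j$-th coefficient of $\delta$ is zero. Suppose that $\delta\ne0$.

Define $\delta_1=\delta$ and $\delta_{n+1}=\delta+h^{-1}F^*\delta_n$. Then $F^*(\theta+\delta_n)=h(\theta+\delta_{n+1})$. Induction and (a) give
$$(F^n)^*\theta\in K^*\cdot(\theta+\delta_n),\qquad \delta_n\sim n\delta .$$
By hypothesis $\delta_N=r\theta$ for some $r\in K$, and so $\deg r=\deg\delta$. But $r$ is also the $j$-th coefficient of $\delta_N-N\delta$, whose degree is less than $\deg\delta$. This is a contradiction. ∎

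## 6. Regular functions, vector fields and forms on $U$

Here "regular" means rational and without poles. Let $\Lambda=cx-ay$, and let
$$Q=\{q_1,\ q_{1-1/\ell},\ q_{1-2/\ell}\}\subset\mathbb C^2 .$$
These are three distinct points of the line $\Lambda=0$.

**Lemma 2.** *Let $m\in\mathbb Z$ and $0\ne R\in\mathbb C[x,y]$. Suppose that $\operatorname{mult}_qR\ge m$ for all $q\in Q$, and that $\deg_xR+\deg_yR\le2m$. Then $R$ is a constant multiple of $\Lambda^m$. In particular, $\deg_xR=\deg_yR=m$.*

*Proof.* Write $R=\Lambda^jR_1$ with $\Lambda\nmid R_1$. Counting the zeros of $R_1$ on the line $\Lambda=0$ gives
$$3(m-j)\le\deg_xR_1+\deg_yR_1\le2(m-j).$$
The middle term is non-negative, so $j=m$ and $R_1$ is constant. ∎

The functions $(x,y,1/z)$ are the affine coordinates on $\{x_0\neq0\}\subset\mathbb P^3$. Since $\ell\ge2$, the three points $(q,0)$ with $q\in Q$ are blown up in $X$: they are $p_0,p_4,p_8$. Let $P(q)$ be the exceptional divisor over $(q,0)$.

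For $h\in\mathbb C[x,y,z^{\pm1}]$, write $h=\sum_jh_j(x,y)z^j$. The order of $h$ along $P(q)$ is $\min_j(\operatorname{mult}_qh_j-j)$. Hence
$$h\text{ has no pole along }P(q)\iff \operatorname{mult}_qh_j\ge j\ \text{ for all }j. \tag{6.1}$$

**Proposition 3.**

(a) *Every regular function on $U$ is constant.*

(b) *Every regular vector field on $U$ is zero.*

(c) *Every regular $1$-form, $2$-form or bivector field on $U$ is zero.*

*Proof.* For $k\in\mathbb Z$ put
$$H_k=H^0(X,\mathcal O_X(k\Gamma)),\qquad V_k=H^0(X,T_X(k\Gamma)).$$
Each regular function on $U$ lies in some $H_k$, and each regular vector field on $U$ lies in some $V_k$.

These spaces are stable under $f^*$, and $f^i$ maps $\Gamma_0$ to $\Gamma_i$ by a local isomorphism at the general point. So a coordinate-free property that all elements of one of these spaces have along $\Gamma_0$ holds along every $\Gamma_i$. We call this *symmetry*.

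We read off pole orders along $\Gamma_0,\Gamma_1,\Gamma_3$ in the respective local coordinates $(x,y,1/z)$, $(x,1/y,z)$ and $(1/x,y,z)$.

**(a)** Let $k\ge1$. Any $h\in H_k$ is a polynomial of degree at most $k$ in each of $x,y,z$. By (6.1) and Lemma 2,
$$h_k=\kappa(h)\,(cx-ay)^k$$
for a linear form $\kappa$ on $H_k$. By (2.2), the coefficient of $x^k$ in $f^*h$ is
$$y^{-k}h_k(y+a,\ yz+c)=\kappa(h)\,(c-az)^k .$$
Computing the coefficient of $x^kz^k$ in $f^*h$ in two ways gives $c^k\kappa(f^*h)=(-a)^k\kappa(h)$. Hence $\kappa\circ F^*=\rho^{4k}\kappa$.

By Lemma 1(a), $F^*-1$ lowers the degree of every non-zero polynomial in $H_k$, so it is nilpotent on $H_k$. Since $\rho^{4k}\ne1$, it follows that $\kappa=0$. Thus every $h\in H_k$ has a pole of order at most $k-1$ along $\Gamma_0$. By symmetry, $H_k=H_{k-1}$. Therefore $H_k=H_0=\mathbb C$.

**(b)** It suffices to prove that $V_k=V_{k-1}$ for every $k\in\mathbb Z$, since $\bigcap_kV_k=0$. Let
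$$\theta=A\partial_x+B\partial_y+C\partial_z\in V_k.$$
Then $A,B,C$ are polynomials of degree at most $k$ in each variable, except that $\deg_xA$, $\deg_yB$ and $\deg_zC$ are only bounded by $k+2$.

Let $q=(\alpha,\beta)\in Q$. The field $\theta$ and the functions $1/z$ and $(x-\alpha)z$ have no pole along $P(q)$. So the derivatives
$$\theta(1/z)=-C/z^2,\qquad \theta\big((x-\alpha)z\big)=Az+(x-\alpha)C$$
have no pole there either. By (6.1), for all $j$,
$$\operatorname{mult}_qC_j\ge j-2,\qquad \operatorname{mult}_q\big(A_{j-1}+(x-\alpha)C_j\big)\ge j. \tag{6.2}$$

*First take $j=k+2$.* Since $A_{k+1}=0$, we get $\operatorname{mult}_qC_{k+2}\ge k+1$ for all $q\in Q$. But $C_{k+2}$ has degree at most $k$ in each of $x$ and $y$. By Lemma 2 with $m=k+1$, we have $C_{k+2}=0$.

This says that $z^{-k}\theta$ is tangent to $\Gamma_0$. By symmetry, $x^{-k}\theta$ is tangent to $\Gamma_3$ and $y^{-k}\theta$ is tangent to $\Gamma_1$. That is,
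$$\deg_xA\le k+1,\qquad\deg_yB\le k+1 .$$

*Now take $j=k+1$.* By (6.2), $\operatorname{mult}_qA_k\ge k$, and $A_k(\alpha,y)$ vanishes to order at least $k+1$ at $y=\beta$. As $\deg_yA_k\le k$, the polynomial $A_k(\alpha,y)$ is zero. The three points of $Q$ have distinct abscissas, so
$$A_k=R\prod_{(\alpha,\beta)\in Q}(x-\alpha),$$
where
$$\deg_xR\le k-2,\qquad \deg_yR\le k,\qquad \operatorname{mult}_qR\ge k-1\quad(q\in Q).$$
If $R\neq0$, Lemma 2 with $m=k-1$ gives $\deg_xR=k-1$, which is impossible. So $A_k=0$. The same argument, with $(y-\beta)z$ in place of $(x-\alpha)z$, gives $B_k=0$.

We have shown that $A_k=B_k=C_{k+2}=0$, which means that $z^{-k}\theta$ vanishes along $\Gamma_0$. By symmetry, $V_k=V_{k-1}$.

**(c)** By (2.2), the form $\Omega=dx\wedge dy\wedge dz$ is $f$-invariant. It has order zero along $\Sigma_3$, hence along every $P_j$ by (2.3). So $\Omega$ has neither zeros nor poles on $U$. Contraction with $\Omega$ identifies vector fields with $2$-forms, and bivector fields with $1$-forms. By (b), it remains only to treat $1$-forms.

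Let $\omega$ be a regular $1$-form on $U$. The regular $2$-form $d\omega$ is zero, so $\omega=dh$ on $\mathbb A^3$ for a polynomial $h$. A pole of $h$ along some $P_j$ would be a pole of $dh$. Hence $h$ is regular on $U$. By (a) it is constant, and $\omega=0$. ∎

## 7. Proof of (4)

Since $X$ is projective, a singular holomorphic foliation of dimension $1$ or $2$ is defined by a non-zero rational vector field or $1$-form $\theta$, unique up to a factor in $K^*$. It is invariant under $f^n$ exactly when $(f^n)^*\theta\in K\theta$. Suppose that this holds for some $n\ge1$. Then it also holds for $f^{4n}=F^n$, and Lemma 1(b) gives $F^*\theta\in K\theta$.

Let $D$ be the divisor of zeros and poles of $\theta$ on $U$. Its coefficient along a prime divisor is the least order of the components of $\theta$ in local coordinates. The class $[D]\in\operatorname{Pic}(U)$ depends only on the line $K\theta$. Since $f$ is a pseudo-automorphism of $U$, the divisor of $f^*\theta$ is $f^*D$. Hence
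$$(f^*-1)\big((f^*)^2+1\big)(f^*+1)[D]=(F^*-1)[D]=0.$$
By (3.1), the first two factors are injective on the free group $\operatorname{Pic}(U)$. So $D+f^*D=\operatorname{div}(r)$ on $U$ for some $r\in K^*$.

It follows that $r^{-1}\,\theta\wedge f^*\theta$ is a bivector field or $2$-form without poles on $U$. By Proposition 3(c) it is zero. Thus $f^*\theta\in K\theta$, so $(f^*-1)[D]=0$, and therefore $[D]=0$.

Write $D=\operatorname{div}(h)$ on $U$. Then $h^{-1}\theta$ is a non-zero regular vector field or $1$-form on $U$, contradicting Proposition 3.

So no iterate of $f$ preserves a foliation of dimension $1$ or $2$. A non-trivial invariant meromorphic fibration $\pi$ would give the invariant foliation $\ker d\pi$, so there is none. This completes the proof of the theorem. ∎

## References

1. E. Bedford, S. Cantat, K. Kim, *Pseudo-automorphisms with no invariant foliation*, J. Mod. Dyn. 8 (2014), 221–250; arXiv:1309.3695.
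2. E. Bedford, K. Kim, *Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy*, Publ. Mat. 58 (2014), 65–119.
3. J. Blanc, J. Déserti, *Degree growth of birational maps of the plane*, arXiv:1109.6810.
4. S. Cantat, Y. de Cornulier, *Commensurating actions of birational groups and groups of pseudo-automorphisms*, arXiv:1704.02043.
5. S. Cantat, C. Favre, *Symétries birationnelles des surfaces feuilletées*, J. Reine Angew. Math. 561 (2003), 199–235.
6. J. Diller, C. Favre, *Dynamics of bimeromorphic maps of surfaces*, Amer. J. Math. 123 (2001), 1135–1169.
7. V. Guedj, *Propriétés ergodiques des applications rationnelles*, in Panoramas et Synthèses 30, Soc. Math. France, 2010.
8. S. Kaschner, R. Pérez, R. Roeder, *Examples of rational maps of $\mathbb{CP}^2$ with equal dynamical degrees and no invariant foliation*, Bull. Soc. Math. France 144 (2016), 279–297.
9. J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
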